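\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\error}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}

\title{An elementary proof of the smooth normal form near a
  focus-focus singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of Eliasson's $C^\infty$
  normal form at a focus-focus point. After the Birkhoff
  normalisation, the coordinates are given by explicit formulas,
  without Sternberg's theorem or Moser's path method.
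\end{abstract}

\section{Introduction and statement of the result}

The smooth linearisation of an integrable system at a focus-focus
point goes back to Eliasson's thesis~\cite{eliasson}, the analytic
case being due to Vey~\cite{vey}. It has since been proved in several
ways. Zung~\cite{zung} obtains it from the Birkhoff normal form, the
existence of a hamiltonian circle action, and the equivariant
hamiltonian Sternberg theorem. Chaperon~\cite{chaperon} deduces it
from his general results on smooth germs of
$\mathbb{Z}^k\times\R^\ell$-actions. These two deductions are brief,
but rest on substantial conjugacy theorems for nonlinear dynamical
systems. V\~u Ng\d{o}c and Wacheux~\cite{vnw} give a direct and much
longer proof. The purpose of this note is to give a proof that is both
direct and short.

Equip $\R^4$ with the symplectic form
$\omega_0=d\xi_1\wedge dx_1+d\xi_2\wedge dx_2$. The model system is
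\[
  q_1=x_1\xi_1+x_2\xi_2,\qquad q_2=x_1\xi_2-x_2\xi_1 .
\]

\begin{defi}
  Let $(M,\omega)$ be a symplectic $4$-manifold and let
  $F=(f_1,f_2):M\to\R^2$ be a smooth map with $\{f_1,f_2\}=0$. A point
  $m$ is of \textbf{focus-focus type} if $dF(m)=0$ and if, in some
  linear symplectic coordinates on $T_mM$, the Hessians of $f_1,f_2$
  span the same plane as $q_1,q_2$.
\end{defi}

\begin{theo}\label{theo:main}
  If $m$ is of focus-focus type, there are germs of a smooth
  symplectomorphism $\Psi:(\R^4,\omega_0,0)\to(M,\omega,m)$ and of a
  smooth diffeomorphism $\tilde G:(\R^2,0)\to(\R^2,F(m))$ such that
  \[
    F\circ\Psi=\tilde G(q_1,q_2).
  \]
\end{theo}

We keep the four stages of~\cite{vnw}: a Birkhoff normal form, a Morse
lemma, a division lemma and a Darboux lemma. The first is classical.
The other three become short computations in complex coordinates where
$q_1+iq_2=zw$. The Morse lemma is the factorisation of a binary
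quadratic form. The division lemma needs a single estimate, along a
linear flow. The Darboux lemma, which is the main point, is solved by
a map
\[
  (z,w)\longmapsto\bigl(e^{-b}z,\ e^{b}(1+\mu(zw))\,w\bigr),
\]
where the functions $b$ and $\mu$ are read off from a primitive of the
symplectic form. The factor $1+\mu$ absorbs the error in the action
integral. Consequently we never have to construct a hamiltonian circle
action for $F$, to linearise it, or to make any step equivariant, as
is done in~\cite{zung,vnw}. The three uses of the path method
in~\cite{vnw}, and the computation of jets along the planes $z=0$ and
$w=0$, disappear as well. Beyond calculus, we quote only the ordinary
Darboux theorem and Borel's lemma (every formal power series is the
Taylor series of a smooth function).

Several ingredients are borrowed. The statement of the division lemma
and the two circle averages in its proof are from~\cite{vnw}. Solving
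a flat hyperbolic equation by splitting the right-hand side is an old
device (see~\cite{roussarie,gs}); the formula we use can be found
in~\cite[Proposition~1.2]{rouleux}. Bolsinov and
Izosimov~\cite[\S3.1]{bi} use the maps $(z,w)\mapsto(z,h(zw)w)$ to
lift diffeomorphisms of the base. Finally, correcting a symplectic
form by a shift along the fibres, as $e^{\pm b}$ does here, is
familiar from the construction of action-angle variables near a
regular torus~\cite{duistermaat}.

\subsection{Complex variables and flat functions}

Put $z=x_1-ix_2$ and $w=\xi_1+i\xi_2$, and identify $\R^4$ with $\C^2$
and $\R^2$ with $\C$. Then
\[
  q:=q_1+iq_2=zw,\qquad \omega_0=d\re(w\,dz).
\]
Functions and forms are smooth germs at the origin, and are not
assumed holomorphic. Our conventions are $\imath_{X_f}\omega=-df$ and
$\{f,g\}=X_fg$. We always write $X_1,X_2$ for the hamiltonian vector
fields of $q_1,q_2$ with respect to $\omega_0$. They have the
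commuting flows
\[
  \varphi_1^t(z,w)=(e^tz,e^{-t}w),\qquad
  \varphi_2^s(z,w)=(e^{-is}z,e^{is}w).
\]
Any real $1$-form can be written uniquely as
$\beta=\re(g\,dz+h\,dw)$ with complex functions $g,h$, and then
\begin{equation}\label{eq:contraction}
  \beta(X_1)+i\beta(X_2)=gz-hw .
\end{equation}

The symbol $\error(N)$ denotes a germ whose Taylor series has no term
of degree less than $N$. A germ is \emph{flat}, or $\error(\infty)$,
if its Taylor series is zero. For a smooth germ this is equivalent to
being $O(|p|^N)$ for all $N$ as the variable $p$ tends to $0$, and the
same bounds then hold for each derivative. The next remark justifies
all our divisions and cut-offs.

\begin{lemm}\label{lemm:flat}
  Let $r$ be flat on $(\R^n,0)$, and let $\kappa$ be smooth on
  $\R^n\setminus\{0\}$ and positively homogeneous of any degree. Then
  $\kappa r$, extended by $0$ at the origin, is smooth and flat.
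\end{lemm}

\begin{proof}
  The derivatives of $\kappa$ are homogeneous. By Leibniz's rule, each
  partial derivative of $\kappa r$ off the origin is therefore
  $O(|p|^N)$ for all $N$. Extended by $0$, it is continuous and has
  zero differential at the origin. The lemma follows by induction on
  the order of the derivative.
\end{proof}

\section{Birkhoff normal form}

\begin{lemm}\label{lemm:birkhoff}
  Under the hypothesis of Theorem~\ref{theo:main}, there are germs of
  diffeomorphisms $\chi:(\C^2,0)\to(M,m)$ and
  $G:(\R^2,F(m))\to(\C,0)$ such that
  \[
    G\circ F\circ\chi=q+\error(\infty),\qquad
    \chi^*\omega=\omega_0+\error(\infty).
  \]
\end{lemm}

\begin{proof}
  Using a Darboux chart and an affine map of the target, we may assume
  that $\omega=\omega_0$ and $F=q+\error(3)$.

  The monomial $z^j\bar z^kw^l\bar w^n$ is an eigenvector of
  $D:=X_1+X_2$ with eigenvalue $(j-l)(1-i)+(k-n)(1+i)$, which vanishes
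  only for the monomials $q^j\bar q^k$. Hence the space of real
  homogeneous polynomials of a given degree is the direct sum of the
  image and the kernel of $D$, and the kernel consists of polynomials
  in $q_1,q_2$.

  Suppose that $F=q+R+\error(N+1)$, with $R=(R_1,R_2)$ homogeneous of
  degree $N\geq3$. The terms of degree $N$ in $\{f_1,f_2\}=0$ give
  $X_1R_2=X_2R_1$, so that $DR_j=X_j(R_1+R_2)$ for $j=1,2$. Choose a
  real homogeneous polynomial $H$ of degree $N$ such that $R_1+R_2-DH$
  is a polynomial in $q_1,q_2$. Then
  \[
    D(R_j-X_jH)=X_j(R_1+R_2-DH)=0 .
  \]
  Thus $R_j-X_jH=P_j(q_1,q_2)$, where $P=(P_1,P_2)$ is homogeneous of
  degree $N/2$ (and zero if $N$ is odd). Since $\{H,q_j\}=-X_jH$, the
  time-one map $\varphi_H$ of $X_H$ satisfies
  $F\circ\varphi_H=q+P(q)+\error(N+1)$, whence
  \[
    (\id-P)\circ F\circ\varphi_H=q+\error(N+1).
  \]
  The components of this map still commute, so the step can be
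  repeated for $N=3,4,\dots$

  At step $N$, the maps $\varphi_H$ and $\id-P$ differ from the
  identity by terms of degree at least $N-1$ and $N/2$ respectively.
  Each Taylor coefficient of the accumulated changes of variables, in
  the source and in the target, is therefore eventually constant. By
  Borel's lemma there are smooth maps $\chi$ and $G$, tangent to the
  identity, with the limiting Taylor series. Any finite jet of
  $G\circ F\circ\chi$ or of $\chi^*\omega_0$ depends only on finite
  jets of $\chi$ and $G$, so it equals that of $q$ or of $\omega_0$.
\end{proof}

\section{A Morse lemma by factorisation}

No commutation hypothesis is needed in this step.

\begin{lemm}\label{lemm:morse}
  For any flat complex function $r$ on $(\C^2,0)$, there is a local
  diffeomorphism $\Upsilon=\id+\error(\infty)$ such that
  $q+r=q\circ\Upsilon$.
\end{lemm}

\begin{proof}
  We have $r=uz^2+vw^2$, where
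  \[
    u=\frac{\bar z^2\,r}{|z|^4+|w|^4},\qquad
    v=\frac{\bar w^2\,r}{|z|^4+|w|^4}
  \]
  are flat by Lemma~\ref{lemm:flat}. With the principal square root,
  $k=\frac12(1+\sqrt{1-4uv})$ is of the form $1+\error(\infty)$ and
  satisfies $k+uv/k=1$. Hence
  \[
    q+r=uz^2+zw+vw^2=(kz+vw)(w+uz/k),
  \]
  and we take $\Upsilon(z,w)=(kz+vw,\ w+uz/k)$.
\end{proof}

\section{Principal lemmas}

\subsection{The division lemma}

\begin{lemm}\label{lemm:division}
  Let $r_1,r_2$ be flat real functions on $(\C^2,0)$ with
  $X_1r_2=X_2r_1$. There are flat real functions $f$ on $(\C^2,0)$ and
  $A$ on $(\C,0)$ such that
  \[
    X_1f=r_1,\qquad X_2f=r_2-A(q).
  \]
\end{lemm}

\begin{proof}
  \emph{The first equation.} Choose a compactly supported
  representative of $r_1$. Let $\kappa$ be a smooth real function on
  $\C^2\setminus\{0\}$, positively homogeneous of degree $0$, equal to
  $0$ where $|w|\geq2|z|$ and to $1$ where $|z|\geq2|w|$. By
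  Lemma~\ref{lemm:flat}, the functions $r_+=\kappa r_1$ and
  $r_-=(1-\kappa)r_1$ are flat. They have compact support in the cones
  $|w|\leq2|z|$ and $|z|\leq2|w|$ respectively. So, for each
  multi-index $\nu$ and each $N$, there is a constant $C$ with
  $|\partial^\nu r_+|\leq C|z|^N$ and $|\partial^\nu r_-|\leq C|w|^N$
  on all of $\C^2$. It follows that
  \[
    \bigl|\partial^\nu(r_\pm\circ\varphi_1^{\mp t})(p)\bigr|
    \leq C\,e^{(|\nu|-N)t}\,|p|^N\qquad(t\geq0,\ p\in\C^2).
  \]
  As $N>|\nu|$ is arbitrary, the integral
  \[
    g=\int_0^\infty\bigl(r_+\circ\varphi_1^{-t}
      -r_-\circ\varphi_1^{t}\bigr)\,dt
  \]
  defines a smooth flat function, and
  \[
    X_1g=-\int_0^\infty\frac{d}{dt}\bigl(r_+\circ\varphi_1^{-t}
      +r_-\circ\varphi_1^{t}\bigr)\,dt=r_++r_-=r_1 .
  \]

  \emph{The second equation.} The flat function $u=r_2-X_2g$ satisfies
  $X_1u=X_1r_2-X_2r_1=0$ near a small closed bidisc
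  $\Delta=\{|z|\leq\varepsilon,\ |w|\leq\varepsilon\}$. Set
  \[
    a=\frac1{2\pi}\int_0^{2\pi}u\circ\varphi_2^s\,ds,\qquad
    h=\frac1{2\pi}\int_0^{2\pi}s\,(u\circ\varphi_2^s)\,ds .
  \]
  These functions are flat. On $\Delta$ we have $X_1a=X_2a=X_1h=0$,
  and an integration by parts gives $X_2h=u-a$. Thus $f=g+h$ satisfies
  $X_1f=r_1$ and $X_2f=r_2-a$.

  The two flows carry any point $(z,w)\in\Delta$ with $z\neq0$ to
  $(\varepsilon,zw/\varepsilon)$ without leaving $\Delta$. Therefore
  $a=A(q)$ for the smooth function
  $A(c)=a(\varepsilon,c/\varepsilon)$; by continuity this holds for
  $z=0$ too. Finally $A(\zeta^2)=a(\zeta,\zeta)=O(|\zeta|^N)$ for all
  $N$ as $\zeta\to0$ in $\C$, so $A$ is flat.
\end{proof}

\subsection{An explicit Darboux lemma}

In contrast with the Darboux lemma of~\cite{vnw}, the following
statement has no hypothesis on action integrals.

\begin{prop}\label{prop:darboux}
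  Let $\omega_1=\omega_0+\error(\infty)$ be a closed $2$-form on
  $(\C^2,0)$ with $\omega_1(X_1,X_2)=0$. There are flat complex
  functions $b$ on $(\C^2,0)$ and $\mu$ on $(\C,0)$ such that the
  local diffeomorphisms
  \[
    \Phi(z,w)=\bigl(e^{-b}z,\ e^{b}(1+\mu(q))\,w\bigr),\qquad
    U(c)=(1+\mu(c))\,c
  \]
  satisfy $\Phi^*\omega_0=\omega_1$ and $q\circ\Phi=U\circ q$.
\end{prop}

\begin{proof}
  For any flat $b$ and $\mu$, the maps $\Phi$ and $U$ are tangent to
  the identity and $q\circ\Phi=U\circ q$. We only have to arrange that
  $\Phi^*\omega_0=\omega_1$.

  Poincar\'e's formula
  $\beta_p=\int_0^1t\,(\omega_1-\omega_0)_{tp}(p,\cdot)\,dt$ gives a
  flat primitive $\beta$ of $\omega_1-\omega_0$. Since $[X_1,X_2]=0$,
  the functions $r_j=\beta(X_j)$ satisfy
  $X_1r_2-X_2r_1=d\beta(X_1,X_2)=0$. Take $f$ and $A$ from
  Lemma~\ref{lemm:division} and replace $\beta$ by $\beta-df$. The new
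  primitive is still flat, and
  \[
    \beta(X_1)+i\beta(X_2)=iA(q)=\mu(q)\,q,
  \]
  where $\mu(c):=iA(c)/c$ is flat by Lemma~\ref{lemm:flat}.

  Write $\beta=\re\bigl(\mu(q)w\,dz+g\,dz+h\,dw\bigr)$ with $g,h$
  flat. By~\eqref{eq:contraction}, the last displayed identity says
  that $gz=hw$. Hence $g=Bw$ and $h=Bz$, where
  \[
    B=\frac{g\bar w+h\bar z}{|z|^2+|w|^2}
  \]
  is flat, again by Lemma~\ref{lemm:flat}. So $g\,dz+h\,dw=B\,dq$.

  Put $Q=Q_1+iQ_2=U\circ q$. As $U$ is a local diffeomorphism, $dq_1$
  and $dq_2$ are combinations of $dQ_1$ and $dQ_2$ with smooth real
  coefficients. Thus $\re(B\,dq)=b_1\,dQ_1-b_2\,dQ_2=\re(b\,dQ)$ for
  some flat function $b=b_1+ib_2$, and
  \[
    \omega_1=\omega_0+d\beta
    =d\re\bigl((1+\mu(q))\,w\,dz+b\,dQ\bigr).
  \]
  On the other hand, the definition of $\Phi$ gives
  \[
    \Phi^*\omega_0=d\re\bigl(e^b(1+\mu(q))\,w\;d(e^{-b}z)\bigr)
    =d\re\bigl((1+\mu(q))\,w\,dz-Q\,db\bigr).
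  \]
  The two primitives differ by the exact form $d\re(bQ)$, so
  $\Phi^*\omega_0=\omega_1$.
\end{proof}

\section{Proof of the main theorem}

Take $\chi$ and $G$ from Lemma~\ref{lemm:birkhoff}.
Lemma~\ref{lemm:morse} provides $\Upsilon=\id+\error(\infty)$ with
$G\circ F\circ\chi=q\circ\Upsilon$. For $\psi=\chi\circ\Upsilon^{-1}$
we then have
\[
  G\circ F\circ\psi=q,\qquad
  \omega_1:=\psi^*\omega=\omega_0+\error(\infty).
\]
The components of $G\circ F$ commute for $\omega$, so $q_1$ and $q_2$
commute for $\omega_1$. Away from the origin $dq=w\,dz+z\,dw$ has real
rank $2$. There, the $\omega_1$-hamiltonian vector fields of $q_1,q_2$
span the plane $\ker dq$ and are $\omega_1$-orthogonal. This plane
contains $X_1$ and $X_2$, hence $\omega_1(X_1,X_2)=0$.

Let $\Phi$ and $U$ be given by Proposition~\ref{prop:darboux}, and set
\[
  \Psi=\psi\circ\Phi^{-1},\qquad \tilde G=G^{-1}\circ U^{-1}.
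\]
Then $\Psi(0)=m$, $\tilde G(0)=F(m)$, and
\[
  \Psi^*\omega=(\Phi^{-1})^*\omega_1=\omega_0,\qquad
  F\circ\Psi=G^{-1}\circ q\circ\Phi^{-1}=\tilde G\circ q .
\]
This proves Theorem~\ref{theo:main}. \qed

\end{document}
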